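\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title[The Mackey--Gleason problem for II$_1$ factors]{The Mackey--Gleason problem for II$_1$ factors without local convexity or boundedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every bounded measure from the projections of a II$_1$ factor into a Hausdorff topological vector space extends to a continuous linear operator, and we classify the unbounded measures by a cohomology group of the unitary group. Every measure on an ultrapower of the hyperfinite factor has an additive extension. Free group factors carry completely additive measures, with values in measurable operators, which have none.
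\end{abstract}

\maketitle

\section{Introduction and Background}\label{sec:intro}

Let $M$ be a von Neumann algebra, with projection lattice $\PP(M)$, unitary group $\UU(M)$ and self-adjoint part $M_{sa}$. Let $V$ be a vector space over $\mathbb Q$. By a \emph{measure} we mean a map $\mu:\PP(M)\to V$ such that
\[
\mu(p+q)=\mu(p)+\mu(q)\qquad\text{whenever } pq=0.
\]
We call $\mu$ \emph{extendable} if it is the restriction of an additive map $M_{sa}\to V$. When $V$ is a topological vector space, $\mu$ is \emph{bounded} if its range is a bounded set, and \emph{completely additive} if it is additive on arbitrary orthogonal families.

Gleason \cite{Gl}, Christensen \cite{Ch} and Yeadon \cite{Ye} solved Mackey's problem of extending positive measures to linear functionals. The vector-valued theorem is due to Bunce and Wright \cite{BW1,BW2}: in the absence of a type I$_2$ summand, a bounded measure with values in a Banach space is the restriction of a bounded operator. Dorofeev \cite{Do} proved that completely additive scalar measures on continuous von Neumann algebras are automatically bounded. Hamhalter, Kudaybergenov, Peralta and Russo \cite{HKPR} carried Dorofeev's theorem over to a class of Jordan algebras, and combined it with an extension theorem to linearize 2-local triple derivations. One of their problems concerns algebras of measurable operators.

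Two hypotheses underlie all this work. The measure must be bounded, by assumption or by Dorofeev's theorem. The range must be locally convex, because vector measures are reduced to scalar ones. Algebras of measurable operators over a continuous algebra have no nonzero continuous functionals, so that reduction is unavailable for them. Our purpose is to determine the role of both hypotheses for factors of type II$_1$.

In section~\ref{sec:coh} we show that measures, modulo extendable ones, are classified by a first cohomology group of $\UU(M)$ (Theorem~\ref{t:class}). No topology is involved. In section~\ref{sec:bdd} we deduce the first main result: \emph{the Bunce--Wright theorem holds on every II$_1$ factor for values in an arbitrary Hausdorff topological vector space} (Theorem~\ref{t:bdd}). The commutative analogue is false (Remark~\ref{r:comm}). The proof uses neither Gleason's theorem nor any of its extensions.

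The second main result is that \emph{the necessity of boundedness depends on the factor}. Let $\RR^\omega$ be an ultrapower of the hyperfinite II$_1$ factor $\RR$. Every measure on $\RR^\omega$ is extendable (Theorem~\ref{t:Romega}). On the other hand, each outer derivation of $M$ into the measurable operators over $M\bar\otimes M^{op}$ produces a completely additive measure which is not extendable (Theorem~\ref{t:der}). Huang, Kudaybergenov, Sukochev and Yan \cite{HKSY} recently proved that free group factors have such derivations. It follows that these factors admit real functionals which are linear on every abelian subalgebra and are not additive (Corollary~\ref{c:free}). We have not been able to decide the unbounded case for $\RR$ itself.

Some ideas have precedents. Long words in freely independent unitaries were used by Popa and Vaes \cite{PV} to show that continuous derivations of the above kind are inner; their theorem for factors is recovered in Corollary~\ref{c:PV}. The argument for $\RR^\omega$ is an infinite repetition trick, of the kind used for acyclicity in \cite{dHM}. The measure attached to a derivation is modelled on the Berry curvature $\operatorname{tr}(p\,dp\wedge dp)$. The unbounded measures of \cite{LS}, which are positive and may take the value $+\infty$, are different objects from ours.

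\smallskip
We now collect the background. From here on $M$ is a II$_1$ factor with normalized trace $\tau$, and $M^\omega$ is its tracial ultrapower along a free ultrafilter on $\mathbb N$. A \emph{symmetry} is a self-adjoint unitary. We use the following results.

\begin{enumerate}
\item[(F1)] Every unitary in $M$ is a finite product of symmetries \cite{Br}.
\item[(F2)] There is a universal constant $c$ such that each $x\in M$ with $\tau(x)=0$ is a sum of ten commutators $[a,b]$ with $\|a\|\|b\|\le c\|x\|$ \cite[Th\'eor\`eme 3.2]{FH}.
\item[(F3)] If $x_1,\dots,x_n$ are freely independent, self-adjoint and of trace zero, then $\|\sum x_j\|\le\max\|x_j\|+2(\sum\|x_j\|_2^2)^{1/2}$ \cite{Vo}. In particular $\|\sum\lambda_jx_j\|\le3\|\lambda\|_2\max\|x_j\|$ for real $\lambda_j$.
\item[(F4)] For every countably generated von Neumann subalgebra of $M^\omega$ there is a Haar unitary in $M^\omega$ which is free from it \cite{Po}. (The general case reduces to a subfactor with separable predual.)
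\item[(F5)] If two tracial von Neumann algebras with separable predual embed in $\RR^\omega$, so does their free product amalgamated over a finite dimensional subalgebra \cite[Corollary 4.5]{BDJ}.
\end{enumerate}

\section{Measures and cocycles of the unitary group}\label{sec:coh}

A \emph{cocycle} is a map $b:\UU(M)\times M_{sa}\to V$ which is additive in the second variable and satisfies
\begin{equation}\label{e:coc}
b(uv,x)=b(u,vxv^*)+b(v,x).
\end{equation}
It is a \emph{coboundary} if $b(u,x)=\varphi(uxu^*-x)$ for an additive $\varphi:M_{sa}\to V$. The quotient is the cohomology group $H^1(\UU(M),\operatorname{Hom}(M_{sa},V))$ of the discrete group $\UU(M)$. A \emph{cycle} is a finite family of pairs $(u_i,x_i)\in\UU(M)\times M_{sa}$ with
\[
\sum_i(u_ix_iu_i^*-x_i)=0.
\]
Additive maps extend from $\mathbb Q$-subspaces. Hence $b$ is a coboundary exactly when $\sum_ib(u_i,x_i)=0$ for every cycle.

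The main result of this section is the following.

\begin{theorem}\label{t:class}
For every measure $\mu:\PP(M)\to V$ there is a unique cocycle $b_\mu$ such that
\[
b_\mu(u,p)=\mu(upu^*)-\mu(p)\qquad(u\in\UU(M),\ p\in\PP(M)).
\]
The assignment $\mu\mapsto b_\mu$ induces an isomorphism
\[
\{\text{measures}\}/\{\text{extendable measures}\}\;\cong\;H^1(\UU(M),\operatorname{Hom}(M_{sa},V)).
\]
\end{theorem}

\subsection{Combinations of projections}

Results of the next type are well known, see \cite{GP}. We include a proof because we need rational coefficients with uniform bounds.

\begin{lemma}\label{l:span}
There is a universal integer $C$ with the following property. If $x\in M_{sa}$ and $\|x\|\le t$ with $t$ rational, then $x=\sum_{a=1}^Cr_ap_a$, where $p_a\in\PP(M)$, $r_a\in\mathbb Q$ and $|r_a|\le Ct$.
\end{lemma}

\begin{proof}
Assume $t=1$. Call $y\in M_{sa}$ \emph{odd} if it anticommutes with some symmetry $s$. If moreover $\|y\|\le1$, then $y=p_+-p_-$ for the projections $p_\pm=\frac12(1\pm y+s\sqrt{1-y^2})$.

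Adding or subtracting a projection, we may assume that $\tau(x)=0$ and $\|x\|\le2$. Apply (F2), expand the first entry of each commutator as a combination of four unitaries, and use $[u,b]=u(bu)u^*-bu$. Taking real parts, we write $x$ as a sum of forty terms $uyu^*-y$, where $y\in M_{sa}$ has universally bounded norm.

Let $1=e_1+e_2+e_3$ with $\tau(e_i)=1/3$. The elements $e_iye_j+e_jye_i$ with $i\ne j$, and their conjugates by $u$, are odd. For $z=e_iye_i$ choose a partial isometry $v$ with $v^*v=e_i$ and $vv^*\perp e_i\vee ue_iu^*$. Then
\[
uzu^*-z=(uzu^*-vzv^*)+(vzv^*-z).
\]
Each bracket is a difference of two equivalent elements in orthogonal corners, so it is odd. Thus $x$ is a sum of boundedly many odd elements of bounded norm.
\end{proof}

\begin{lemma}\label{l:comm}
Let $b$ be a cocycle. Then $b(u,p)=0$ whenever $u$ commutes with the projection $p$, and $b(u,t1)=0$ for all $u$ and all real $t$.
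\end{lemma}

\begin{proof}
By \eqref{e:coc}, $b(\cdot,p)$ is a homomorphism on $\UU(pMp)\times\UU((1-p)M(1-p))$, and $b(\cdot,t1)$ is a homomorphism on $\UU(M)$. These groups are generated by involutions, by (F1), and $V$ is torsion free.
\end{proof}

\subsection{Measures vanishing on two corners}

In this subsection $f_0,f_1$ are orthogonal projections, $f=f_0+f_1$, and $0<\tau(f)\le1/6$.

\begin{lemma}\label{l:room}
Let $r$ be a projection with $\|frf\|\le1/2$ and $\tau(r\vee f)\le1-\tau(f)$. If $0\le a\le f/2$, there is a projection $q\perp r$ with $\tau(q)=\tau(f)$ and $fqf=a$.
\end{lemma}

\begin{proof}
The element $k=f(1-r)f$ is invertible in $fMf$, with $k^{-1}\le2f$. Put $x=(1-r)k^{-1}a^{1/2}$. Then $fx=a^{1/2}$, $x^*x\le2a\le f$, and the range of $x$ lies under $r\vee f$. Choose a partial isometry $w$ with $w^*w=f$ and $ww^*\perp r\vee f$, and set $v=x+w(f-x^*x)^{1/2}$. We have $v^*v=f$, $rv=0$ and $fv=a^{1/2}$. Take $q=vv^*$.
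\end{proof}

\begin{proposition}\label{p:corners}
Suppose that a measure $\nu$ vanishes on all projections orthogonal to $f_0$ and on all projections orthogonal to $f_1$. Then there is an additive map $\Phi:f_1Mf_0\to V$ with $\nu(p)=\Phi(f_1pf_0)$ for every projection $p$.
\end{proposition}

\begin{proof}
Call $f_1pf_0$ the \emph{entry} of $p$. Let $p^\flat\le p$ be the left support of $pf_0$. Since $p-p^\flat\perp f_0$, the projections $p$ and $p^\flat$ have the same entry and the same measure. If the entry is zero, then $p^\flat\perp f_1$. Therefore
\begin{equation}\label{e:zero}
f_1pf_0=0\quad\Longrightarrow\quad\nu(p)=0.
\end{equation}

Let $\mathcal S$ be the set of projections $p$ with $\tau(p)\le2\tau(f)$ and $\|fpf\|\le1/5$. For such $p$ we have $\|fpf-f/10\|\le1/10$, so the entry has norm at most $1/10$. Conversely, if $y\in f_1Mf_0$ and $\|y\|\le1/10$, then $a_y=f/10+y+y^*$ lies between $0$ and $f/5$. By Lemma~\ref{l:room}, $y$ is the entry of a member of $\mathcal S$.

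We claim that two projections $p,p'\in\mathcal S$ with the same entry $y$ have the same measure. Choose $g\perp f\vee p\vee p'$ with $\tau(g)=\tau(f)$. Lemma~\ref{l:room}, with $r=1-f-g$, gives $p''\le f+g$ with $fp''f=a_y$. Now $\|pp''\|=\|pfp''\|\le1/5$, and hence $p+p''\ge\frac45(p\vee p'')$. It follows that $\|f(p\vee p'')f\|\le1/2$. A second application of the lemma gives $q\perp p\vee p''$ with $fqf=a_{-y}$. By \eqref{e:zero},
\[
\nu(p)=-\nu(q)=\nu(p'').
\]
The same reasoning gives $\nu(p')=\nu(p'')$, which proves the claim.

We may thus define $\Phi$ on the ball of radius $1/10$ by $\Phi(f_1pf_0)=\nu(p)$, $p\in\mathcal S$. If $\|y\|,\|y'\|\le1/20$, Lemma~\ref{l:room} provides orthogonal projections $p,p'$ of trace $\tau(f)$ whose compressions to $f$ are $f/20+y+y^*$ and $f/20+y'+y'^*$. Since $p+p'\in\mathcal S$, we get $\Phi(y+y')=\Phi(y)+\Phi(y')$. Consequently $y\mapsto2^k\Phi(2^{-k}y)$, for large $k$, is an additive extension of $\Phi$ to $f_1Mf_0$.

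Finally, let $p$ be arbitrary, with entry $y$. Replacing $p$ by $p^\flat$, we may assume that $\tau(p)\le\tau(f)$. There are matrix units $(e_{ij})_{i,j=1}^5$ with $e_{11}=p$ and $e_{ii}\perp f$ for $i\ge2$. With $\zeta=e^{2\pi i/5}$, the projections
\[
q_k=\frac15\sum_{i,j}\zeta^{k(i-j)}e_{ij}\qquad(1\le k\le5)
\]
are orthogonal, add up to $\sum e_{ii}$, and satisfy $fq_kf=fpf/5$. They belong to $\mathcal S$, so $\nu(p)=\sum_k\nu(q_k)=5\Phi(y/5)=\Phi(y)$.
\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem~\ref{t:class}]
Let $s$ be a symmetry. Write $1=f_1+\dots+f_n$, where each $f_i$ is nonzero, has trace at most $1/12$, and lies under a spectral projection of $s$. The symmetries $s_i=1-2f_i$ generate a group $G\cong\{\pm1\}^n$ containing $s$. For each character $\chi$ of $G$ define a measure by
\[
\mu_\chi(p)=2^{-n}\sum_{g\in G}\chi(g)\mu(gpg).
\]
Then $\mu=\sum_\chi\mu_\chi$ and $\mu_\chi(gpg)=\chi(g)\mu_\chi(p)$.

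Suppose that $\chi\ne1$ and $\mu_\chi\ne0$. Since $s_1\cdots s_n=-1$ acts trivially, $\chi(s_i)=-1$ for at least two indices $i$. For each of them, $\mu_\chi$ vanishes on the projections orthogonal to $f_i$, because these commute with $s_i$. By Proposition~\ref{p:corners}, $\mu_\chi$ is extendable. Hence so is
\[
\mu(s\,\cdot\,s)-\mu=\sum_{\chi\ne1}(\chi(s)-1)\mu_\chi.
\]
By (F1), $\mu(u\cdot u^*)-\mu$ is extendable for every unitary $u$. By Lemma~\ref{l:span} the extension $b_\mu(u,\cdot)$ is unique, and \eqref{e:coc} holds because it holds on projections.

If $\mu$ is extendable, then $b_\mu$ is a coboundary. Conversely, if $b_\mu$ is the coboundary of $\varphi$, then $\mu-\varphi$ is unitarily invariant on projections. It therefore equals $g\circ\tau$ for an additive function $g$ on $[0,1]$. As $g$ extends additively to $\mathbb R$, the measure $\mu$ is extendable.

It remains to show that every cocycle $b$ comes from a measure. Fix a projection $e_t$ of trace $t$ for each $t\in[0,1]$, and put $m(ue_tu^*)=b(u,e_t)$. This is well defined by Lemma~\ref{l:comm}, and $m(upu^*)-m(p)=b(u,p)$. For orthogonal projections let
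\[
\Delta(p_1,\dots,p_k)=m\Big(\sum p_i\Big)-\sum m(p_i).
\]
This expression is invariant under simultaneous conjugation, so it depends only on the traces of the $p_i$. It suffices to find $g:[0,1]\to V$ with
\[
\Delta(p,q)=g(\tau(p)+\tau(q))-g(\tau(p))-g(\tau(q))\qquad(p\perp q),
\]
since $m-g\circ\tau$ is then the required measure.

This is a linear system over $\mathbb Q$, so it is enough to solve each finite subsystem. Finitely many positive reals lie in the additive semigroup generated by some rationally independent positive reals $\beta_1,\dots,\beta_d$. (In their rational span, enclose them in a rational simplicial cone inside the positive half-space.) For $t=\sum n_j\beta_j\le1$ let $g(t)$ be the value of $\Delta$ on an orthogonal family containing $n_j$ projections of trace $\beta_j$ for each $j$. Concatenating two such families gives the desired equations.
\end{proof}

\section{Bounded measures with values in topological vector spaces}\label{sec:bdd}

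This section is devoted to the first main result.

\begin{theorem}\label{t:bdd}
Let $M$ be a II$_1$ factor and $X$ a real or complex Hausdorff topological vector space. Every bounded measure $\mu:\PP(M)\to X$ extends uniquely to a norm continuous linear map $M_{sa}\to X$, and to a complex linear one on $M$ when $X$ is complex.
\end{theorem}

Averages of many small vectors need not be small in $X$. We shall therefore rewrite the value of $b_\mu$ on a cycle as a sum in which the number of terms is fixed \emph{before} their size is chosen.

Throughout the section $\mu$ is bounded and $b=b_\mu$. With $C$ as in Lemma~\ref{l:span}, let
\[
B=\Big\{\sum_{a=1}^Cr_a\mu(p_a):\ p_a\in\PP(M),\ r_a\in\mathbb Q,\ |r_a|\le C\Big\},
\]
and let $B_k=B+\dots+B$ with $k$ summands. These sets are bounded, and
\begin{equation}\label{e:small}
b(u,x)\in tB_2\qquad\text{if }\|x\|\le t\in\mathbb Q.
\end{equation}

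\subsection{Terms with small support}

\begin{lemma}\label{l:tails}
Let $w_{j,n}\in\UU(M)$ and $y_{j,n}\in M_{sa}$ for $1\le j\le k$ and $n\in\mathbb N$. Suppose that the $y_{j,n}$ are uniformly bounded, that the traces of their supports tend to $0$ as $n\to\infty$, and that
\[
d_n=\sum_j(w_{j,n}y_{j,n}w_{j,n}^*-y_{j,n})
\]
has norm at most $t\in\mathbb Q$. Then there are $\xi_n\in tB$ with $\sum_jb(w_{j,n},y_{j,n})-\xi_n\to0$.
\end{lemma}

\begin{proof}
Let $e_n$ be the supremum of the supports of the $y_{j,n}$ and $w_{j,n}y_{j,n}w_{j,n}^*$. Then $\tau(e_n)\to0$, and we may assume $e_n\ne0$. Lemma~\ref{l:span}, applied in $e_nMe_n$, gives $d_n=\sum r_ap_a$. Set $\xi_n=\sum r_a\mu(p_a)\in tB$. Apply the same lemma to each $y_{j,n}$ in the corner given by its support. We obtain
\[
\sum_jb(w_{j,n},y_{j,n})-\xi_n=\sum_ar'_a\mu(q_a),\qquad\text{where } q_a\le e_n,\quad\sum_ar'_aq_a=0.
\]
The number of terms and the rationals $r'_a$ are bounded independently of $n$.

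Let $N=\lfloor1/\tau(e_n)\rfloor$, and choose unitaries $v_1,\dots,v_N$ such that the $v_ie_nv_i^*$ are mutually orthogonal. Since $b(v_i,\sum r'_aq_a)=0$, conjugation by $v_i$ does not change $\sum r'_a\mu(q_a)$. Hence
\[
\sum_ar'_a\mu(q_a)=\frac1N\sum_ar'_a\,\mu\Big(\sum_{i=1}^Nv_iq_av_i^*\Big),
\]
and the right-hand side tends to $0$ because $\mu$ is bounded.
\end{proof}

\subsection{Flows on a tree}

Let $F$ be the free group on $a_1,a_2,a_3$. Its Cayley tree has a directed edge $(s,k)$ from $s$ to $a_ks$ for each $s\in F$ and $k\in\{1,2,3\}$. A \emph{flow} is a real square summable function on the edges. The boundary $\partial$ is the bounded operator sending the indicator of $(s,k)$ to $1_{a_ks}-1_s$. A \emph{circulation} is a flow with zero boundary.

For a positive word $w$ in $a_1,a_2,a_3$, let $[s,w]$ be the indicator of the directed path from $s$ to $ws$. For finitely supported $\eta:F\to\mathbb R$, put $J_w\eta=\sum_s\eta(s)[s,w]$.

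We call a flow $c$ \emph{negligible} if for every $\varepsilon>0$ there is an integer $L$ with the following property: for every $\varepsilon'>0$ there are positive words $w_1,\dots,w_L$ and finitely supported $\eta_1,\dots,\eta_L$ such that
\[
\|\eta_l\|_2\le\varepsilon'\quad(1\le l\le L),\qquad\Big\|c-\sum_{l=1}^LJ_{w_l}\eta_l\Big\|_2\le\varepsilon.
\]
The negligible flows form a closed linear subspace.

\begin{lemma}\label{l:tree}
Every circulation is negligible.
\end{lemma}

\begin{proof}
Let $O_s$ be the unit flow from $s$ to infinity which splits equally along the outgoing edges. It has weight $3^{-t}$ on each of the $3^t$ edges reached at step $t\ge1$. Let $I_s$ be the analogous flow from infinity into $s$. For an edge $e=(s,k)$ with endpoint $s'$ put
\[
c_e=I_s+1_e+O_{s'}.
\]

We first prove that $c_e$ is negligible. Let $w=a_{k_N}\cdots a_{k_1}$, where the $k_j$ are independent and uniformly distributed. For every $j$ with $k_j=k$, let $s_j$ be the vertex for which $e$ is the $j$th edge of the path $[s_j,w]$. These vertices are distinct. Put
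\[
\eta=\frac3N\sum_{j:\,k_j=k}1_{s_j},\qquad\text{so that}\quad\|\eta\|_2\le3/\sqrt N.
\]
Given $k_j=k$, the expectation of $[s_j,w]$ is $c_e$ truncated $j-1$ steps before $e$ and $N-j$ steps after it. Averaging over $j$ shows that $\mathbb E\,J_w\eta\to c_e$ in $\ell^2$ as $N\to\infty$.

For $j\ne j'$, the paths $[s_j,w]$ and $[s_{j'},w]$ meet in a segment containing $e$. This segment can continue for $t$ steps beyond $e$ only if $k_{j+i}=k_{j'+i}$ for $1\le i\le t$, an event of probability $3^{-t}$. The same holds backwards. Each pair $j\ne j'$ therefore contributes at most $1+2\sum_{t\ge1}3^{-t}=2$ common edges in expectation, while each pair $j=j'$ contributes at most $N$. Thus
\[
\mathbb E\|J_w\eta\|_2^2\le\frac9{N^2}(N^2+2N^2)=27.
\]
The average of $L$ independent copies of $J_w\eta$ has variance at most $27/L$, whatever the value of $N$. Choosing first $L$ and then $N$, we see that $c_e$ is negligible.

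It now suffices to show that a flow $c$ orthogonal to every $c_e$ is orthogonal to every circulation. Put $A(s)=\langle c,I_s\rangle$ and $A'(s)=\langle c,O_s\rangle$. For an edge $e$ from $s$ to $s'$ we have $c(e)+A'(s')=-A(s)$. Averaging over the three edges leaving $s$ gives $A'(s)=-A(s)$. Hence $c(e)=A(s')-A(s)$.

By the definition of $I_s$, we have $A=\sum_{t\ge0}P^th$, where $h(s)=\frac13\sum_kc(a_k^{-1}s,k)$ belongs to $\ell^2(F)$, and $P$ is the average of the left translations by $a_1,a_2,a_3$. Since $\|P\|=2\sqrt2/3<1$ \cite{AO}, it follows that $A\in\ell^2(F)$. So $c=\partial^*A$, which is orthogonal to $\ker\partial$.
\end{proof}

\subsection{The extension theorem}

\begin{proof}[Proof of Theorem~\ref{t:bdd}]
Let $(u_i,x_i)_{i=1}^m$ be a cycle, and put $\beta=\sum_ib(u_i,x_i)$. We shall prove that $\beta=0$. By Lemma~\ref{l:comm} and rational scaling, we may assume that $\tau(x_i)=0$ and $\|x_i\|\le1$.

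\smallskip
\emph{Step 1: a circulation.} Let $f$ be the unit flow from infinity into the vertex $1$ which uses only the edges labelled $2$ and $3$, splitting equally. It is square summable, and $\partial f=1_1$. Write $fa_1$ for its right translate by $a_1$. If $e$ is the edge from $1$ to $a_1$, then $\gamma=f+1_e-fa_1$ is a circulation.

Fix a rational $\varepsilon>0$. Truncate $f$ to a finitely supported flow $f_0$ such that $\gamma_0=f_0+1_e-f_0a_1$ is within $\varepsilon$ of $\gamma$. By Lemma~\ref{l:tree} there is $L=L(\varepsilon)$ such that, for every rational $\varepsilon'\in(0,\varepsilon/L]$, we can write
\begin{equation}\label{e:gamma}
\gamma_0=\rho+\sum_{l=1}^LJ_{w_l}\eta_l,\qquad\|\rho\|_2\le2\varepsilon,\quad\|\eta_l\|_2\le\varepsilon',
\end{equation}
with all supports finite.

\smallskip
\emph{Step 2: an identity.} Let $v,v_2,v_3$ be arbitrary unitaries in $M$. For $g\in\UU(M)$ let $\pi_g:F\to\UU(M)$ send $a_1,a_2,a_3$ to $g,v_2,v_3$. For $y\in M_{sa}$ and finitely supported $\eta$ and $c$, put
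\[
\eta\cdot_gy=\sum_s\eta(s)\pi_g(s)y\pi_g(s)^*,\qquad
\langle c;g,y\rangle=\sum_{k=1}^3b\big(\pi_g(a_k),\,c(\cdot,k)\cdot_gy\big).
\]
This pairing is additive in $c$, and \eqref{e:coc} gives
\[
\langle J_w\eta;g,y\rangle=b(\pi_g(w),\eta\cdot_gy).
\]
The additive map $\Psi(y)=\langle f_0;g,y\rangle$ does not depend on $g$, and
\[
\langle\gamma_0;g,y\rangle=b(g,y)+\Psi(y)-\Psi(gyg^*).
\]
Let $y_i=v^*x_iv$. Then $b(u_i,x_i)=b(u_iv,y_i)-b(v,y_i)$. The terms involving $\Psi$ cancel because $(u_i,x_i)$ is a cycle, so
\[
\beta=\sum_{i=1}^m\big(\langle\gamma_0;u_iv,y_i\rangle-\langle\gamma_0;v,y_i\rangle\big).
\]
Substituting \eqref{e:gamma}, we arrive at
\begin{equation}\label{e:id}
\beta=\sum_{j=1}^{6m}b(S_j,Y_j)+\sum_{j=1}^{2mL}b(T_j,Z_j).
\end{equation}
Here $S_j,T_j$ are unitaries, each $Y_j$ has the form $\pm\rho(\cdot,k)\cdot_gy_i$, each $Z_j$ has the form $\pm\eta_l\cdot_gy_i$, and $g\in\{u_iv,v\}$.

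The computation is valid for every cocycle. Applied to the cocycle $(u,x)\mapsto uxu^*-x$, it shows that the pairs occurring in \eqref{e:id} form a cycle.

\smallskip
\emph{Step 3: choice of the unitaries.} Let $M_0$ be generated by the $u_i$ and $x_i$. By (F4) there are Haar unitaries $v,v_2,v_3\in M^\omega$ such that $M_0,v,v_2,v_3$ are free. For $g\in\{u_iv,v\}$, the unitaries $g,v_2,v_3$ are again Haar and free from one another and from $M_0$. Moreover $y_i\in g^*M_0g$. So the elements $\pi_g(s)y_i\pi_g(s)^*$, $s\in F$, are free and have trace zero. By (F3), the corresponding elements of $M^\omega$ satisfy
\[
\|Y_j\|\le6\varepsilon,\qquad\|Z_j\|\le3\varepsilon'.
\]

Lift $v,v_2,v_3$ to sequences of unitaries in $M$, and write \eqref{e:id} in each coordinate. Use spectral projections to split $Y_j=Y_j'+Y_j''$ at the absolute value $7\varepsilon$, and $Z_j=Z_j'+Z_j''$ at $4\varepsilon'$, the singly primed parts being the small ones. The doubly primed parts are uniformly bounded, and the traces of their supports tend to $0$ along a suitable sequence of coordinates.

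Since the pairs in \eqref{e:id} form a cycle, the element $d_n$ of Lemma~\ref{l:tails} formed from the doubly primed parts is the negative of the one formed from the singly primed parts. Its norm is therefore at most
\[
2(6m\cdot7\varepsilon+2mL\cdot4\varepsilon')\le100m\varepsilon.
\]
Lemma~\ref{l:tails} and \eqref{e:small} show that $\beta$ lies in the closure of
\[
7\varepsilon B_{12m}+100m\varepsilon B+4\varepsilon'B_{4mL}.
\]
The first two sets can be made as small as we wish by the choice of $\varepsilon$. This fixes $L$, and the third set can then be made as small as we wish by the choice of $\varepsilon'$. As $X$ is Hausdorff, $\beta=0$.

\smallskip
\emph{Step 4: conclusion.} The cocycle $b$ is a coboundary, so Theorem~\ref{t:class} gives an additive extension $\varphi$ of $\mu$. By Lemma~\ref{l:span}, $\varphi$ is unique and maps the unit ball of $M_{sa}$ into $B$. It is therefore continuous, and hence real linear. In the complex case we complexify.
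\end{proof}

\begin{remark}\label{r:comm}
The theorem fails for $\ell^\infty$. Rolewicz and Ryll-Nardzewski \cite{RR} found an unconditionally convergent series $\sum\xi_n$ in a complete metric linear space such that $\sum t_n\xi_n$ diverges for some bounded sequence $(t_n)$. The measure $A\mapsto\sum_{n\in A}\xi_n$ has compact range. A continuous linear extension to $\ell^\infty$ would force $\sum t_n\xi_n$ to converge, by uniform approximation of $(t_n)$ by finitely valued sequences.
\end{remark}

\section{Unbounded measures on $\RR^\omega$}\label{sec:Romega}

In this section no regularity is imposed on the measure.

\begin{theorem}\label{t:Romega}
Every measure from $\PP(\RR^\omega)$ into a rational vector space has a unique additive extension to $(\RR^\omega)_{sa}$.
\end{theorem}

For commuting unitaries $V_1,V_2,V_3$ and $l\in\mathbb Z^3$, we write $V^l=V_1^{l_1}V_2^{l_2}V_3^{l_3}$.

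\begin{lemma}\label{l:copies}
Let $M_0\subset\RR^\omega$ be a finitely generated von Neumann subalgebra, and let $u_1,\dots,u_m\in\UU(M_0)$. There are commuting unitaries $V_1,V_2,V_3$ and unitaries $U_1,\dots,U_m$ in $\RR^\omega$ such that
\begin{enumerate}
\item[(a)] the algebras $V^lM_0V^{-l}$, $l\in\mathbb Z^3$, are free;
\item[(b)] each $U_i$ commutes with $V_1,V_2,V_3$;
\item[(c)] each $u_i^*U_i$ commutes with $M_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By hyperfiniteness there are matrix subfactors $A_n\subset\RR$ with $M_0\subset\prod_\omega A_n$. Lift $u_i$ to unitaries $u_{i,n}\in A_n$. Embed $\mathcal A_n=A_n^{\otimes n}$ in $\RR$ so that the first tensor factor is $A_n$. Put $U_i=(u_{i,n}^{\otimes n})_n$; then (c) holds.

Let $\mathcal B_n\subset\mathcal A_n$ be the algebra of tensors invariant under permutations of the factors. It contains $u_{i,n}^{\otimes n}$. The conditional expectation $E_n$ onto $\mathcal B_n$ sends $a\in A_n$ to the average of its $n$ copies. Hence
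\begin{equation}\label{e:En}
\|E_n(a)\|_2=n^{-1/2}\|a\|_2\qquad(a\in A_n,\ \tau(a)=0).
\end{equation}

Form $Q_n=\mathcal A_n*_{\mathcal B_n}(\mathcal B_n\otimes L(\mathbb Z^3))$, and let $v_1,v_2,v_3$ be the generators of $\mathbb Z^3$. They commute with one another and with $\mathcal B_n$. Take $a_1,\dots,a_r\in A_n$ of trace zero and norm at most $1$, and $l^1,\dots,l^r\in\mathbb Z^3$ with consecutive terms distinct. The trace of $\prod_jv^{l^j}a_jv^{-l^j}$ becomes zero when each $a_j$ is replaced by $a_j-E_n(a_j)$, by freeness over $\mathcal B_n$. By \eqref{e:En}, this trace is therefore $O_r(n^{-1/2})$.

By (F5), $Q_n$ embeds in $\RR^\omega$. After a unitary conjugation, the embedding is the diagonal one on the matrix algebra $\mathcal A_n$. Taking a suitable coordinate, we find unitaries $V_{1,n},V_{2,n},V_{3,n}\in\RR$ with the following property. Every word of length at most $n$ in these unitaries, their inverses and contractions from $\mathcal A_n$ has trace within $1/n$ of the trace of the corresponding word in $Q_n$. The unitaries $V_k=(V_{k,n})_n$ commute and satisfy (a) and (b).
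\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:Romega}]
By Theorem~\ref{t:class} and Lemma~\ref{l:span}, it is enough to show that every cocycle $b$ vanishes on every cycle $(u_i,x_i)_{i=1}^m$. We may assume that $\tau(x_i)=0$. Let $M_0$ be generated by the $u_i$ and by finitely many projections whose rational span contains the $x_i$, and apply Lemma~\ref{l:copies}. By (c) and Lemma~\ref{l:comm}, $b(U_i,x_i)=b(u_i,x_i)$.

For real $\lambda\in\ell^2(\mathbb Z^3)$ set
\[
X_i(\lambda)=\sum_l\lambda_lV^lx_iV^{-l},\qquad Z(\lambda)=\sum_ib(U_i,X_i(\lambda)).
\]
The first series converges in norm, by (a) and (F3). The map $Z$ is additive, and $Z(1_0)=\sum_ib(u_i,x_i)$. By (b) and (c), the pairs $(U_i,X_i(\lambda))$ form a cycle.

Let $\sigma_k$ be the shift of $\ell^2(\mathbb Z^3)$ in the $k$th direction, so that $X_i(\sigma_k\lambda)=V_kX_i(\lambda)V_k^*$. Expanding both sides of $b(U_iV_k,X_i(\lambda))=b(V_kU_i,X_i(\lambda))$ by \eqref{e:coc}, and summing over $i$, gives
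\[
Z(\sigma_k\lambda)-Z(\lambda)=b\Big(V_k,\sum_i\big(U_iX_i(\lambda)U_i^*-X_i(\lambda)\big)\Big)=0.
\]
Finally, $1_0=\sum_{k=1}^3(\sigma_k\lambda^k-\lambda^k)$ for some real $\lambda^k\in\ell^2(\mathbb Z^3)$. Indeed, take $\lambda^k$ with Fourier transform
\[
\frac{e^{-i\theta_k}-1}{\sum_j|e^{i\theta_j}-1|^2}.
\]
This function is $O(|\theta|^{-1})$, hence square integrable on the three-dimensional torus. It follows that $Z(1_0)=0$.
\end{proof}

\section{Completely additive measures on free group factors}\label{sec:der}

Let $\NN=M\bar\otimes M^{op}$, with trace again denoted by $\tau$. Let $S(\NN)$ be the $*$-algebra of operators affiliated with $\NN$. It is a Hausdorff topological $*$-algebra for the measure topology. For $x\in M$ put
\[
L_x=x\otimes1,\qquad R_x=1\otimes x^{op},\qquad D_x=L_x-R_x.
\]
A \emph{derivation} is a linear map $\delta:M\to S(\NN)$ with $\delta(xy)=L_x\delta(y)+R_y\delta(x)$. It is \emph{inner} if $\delta(x)=D_x\xi$ for some $\xi\in S(\NN)$. Outer derivations exist whenever the first $L^2$-Betti number of $M$ is nonzero \cite{Th}.

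\begin{theorem}\label{t:der}
For every derivation $\delta:M\to S(\NN)$, the formula
\[
\mu_\delta(p)=\delta(p)^*D_p\,\delta(p)
\]
defines a completely additive measure. It is the restriction of a map $q_\delta:M_{sa}\to S(\NN)_{sa}$ which is real linear on every abelian von Neumann subalgebra. The following are equivalent:
\begin{enumerate}
\item[(a)] $\delta$ is inner;
\item[(b)] $\mu_\delta$ is bounded;
\item[(c)] $\mu_\delta$ is extendable.
\end{enumerate}
\end{theorem}

\subsection{Construction of the measure}

We use a standard observation (compare \cite{Th}). If $h\in M_{sa}$ has diffuse spectral distribution, then $D_h$ is invertible in $S(\NN)$. If $y$ commutes with $h$, the identity $\delta(hy)=\delta(yh)$ reads $D_h\delta(y)=D_y\delta(h)$. Hence
\begin{equation}\label{e:loc}
\delta(y)=D_y\xi\quad(y\in\{h\}'\cap M),\qquad\text{where }\xi=D_h^{-1}\delta(h).
\end{equation}
Every maximal abelian subalgebra contains such an $h$. So, for $x\in M_{sa}$, we may define
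\[
q_\delta(x)=\xi^*D_x\xi,\qquad\text{where }\xi\text{ is any solution of }D_x\xi=\delta(x).
\]
Two solutions $\xi,\xi'$ give the same value, since $\xi^*D_x\xi=\xi^*D_x\xi'=\xi'^*D_x\xi'$.

By \eqref{e:loc}, a single $\xi$ serves on any given abelian subalgebra. There $q_\delta$ is real linear, and continuous from the $2$-norm to the measure topology. As $D_p^3=D_p$, we have $q_\delta(p)=\mu_\delta(p)$. This proves the first two assertions of the theorem.

We need two transformation rules. First, adding the inner derivation $x\mapsto D_x\xi_0$ to $\delta$ adds to $q_\delta$ the real linear map
\begin{equation}\label{e:gauge}
x\longmapsto\xi_0^*\delta(x)+\delta(x)^*\xi_0+\xi_0^*D_x\xi_0.
\end{equation}
Second, let $u\in\UU(M)$, $W=L_uR_{u^*}$ and $\eta_u=L_{u^*}\delta(u)$. The Leibniz rule gives $\delta(upu^*)=W(\delta(p)-D_p\eta_u)$, and $D_{upu^*}=WD_pW^*$. Therefore
\begin{equation}\label{e:conj}
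\mu_\delta(upu^*)=(\xi-\eta_u)^*D_p(\xi-\eta_u)\qquad\text{if }D_p\xi=\delta(p).
\end{equation}

\subsection{Failure of additivity}

\begin{lemma}\label{l:flip}
Suppose that $M$ contains the unital matrix subalgebra $M_n(\mathbb C)$, and that $e\in\PP(\NN)$ satisfies $eL_xe=eR_xe$ for all $x\in M_n(\mathbb C)$. Then $\tau(e)\le1/n$.
\end{lemma}

\begin{proof}
Let $(e_{ij})$ be matrix units, and let $E$ be the conditional expectation of $\NN$ onto the commutant of the $L_{e_{ij}}$. Left multiplication by $L_x$ and right multiplication by $R_x$ are commuting $*$-representations of $M_n(\mathbb C)$ on $L^2(\NN)$. The operator $\Theta(g)=\sum_{i,j}L_{e_{ij}}gR_{e_{ji}}$ is the image of the flip in $M_n(\mathbb C)\otimes M_n(\mathbb C)$, so it is unitary. Using the hypothesis in the middle step,
\[
n\,\tau(e)^2\le n\,\|E(e)\|_2^2=\sum_{i,j}\tau(eL_{e_{ij}}eL_{e_{ji}})=\tau(e\,\Theta(e))\le\tau(e).\qedhere
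\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:der}]
If $\delta$ is inner, then $q_\delta(x)=\xi^*D_x\xi$ for a fixed $\xi$, and (b) follows. The implication (b)$\Rightarrow$(c) is Theorem~\ref{t:bdd}.

Assume (c). Choose a unital copy of $\RR\bar\otimes\RR$ in $M$, and let $\RR_0=\RR\otimes1$. By \eqref{e:loc}, $\delta$ is inner on $\RR_0$. By \eqref{e:gauge}, we may subtract an inner derivation and assume that $\delta$ vanishes on $\RR_0$. Let $\varphi$ be the additive extension of $\mu_\delta$. By \eqref{e:conj} and Lemma~\ref{l:span}, $\varphi$ is invariant under conjugation by $\UU(\RR_0)$.

We claim that $\varphi=0$. Let $x\in M_{sa}$, and take a unital copy of $M_n(\mathbb C)$ in $\RR_0$. Averaging $x$ over the signed permutation matrices gives an element $y$ commuting with $M_n(\mathbb C)$, and
\[
\varphi(x)=\varphi(y)=n\,\varphi(e_{11}y).
\]
By Lemma~\ref{l:span}, $e_{11}y$ is a rational combination of $C$ projections $p\le e_{11}$. Let $\rk$ denote the trace of the left support. For each of these projections,
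\[
\rk\mu_\delta(p)\le\rk D_p\le2/n.
\]
Thus $\rk\varphi(x)\le2C/n$ for every $n$, and the claim follows.

So $\mu_\delta=0$. For $p\in\PP(\RR_0)$ we may take $\xi=0$ in \eqref{e:conj}, and we obtain $\eta_u^*D_p\eta_u=0$ for every $u\in\UU(M)$. The left support $e$ of $\eta_u$ therefore satisfies the hypothesis of Lemma~\ref{l:flip} for every $n$. Hence $\eta_u=0$, that is, $\delta(u)=0$ for all unitaries $u$. This proves (a).
\end{proof}

\begin{corollary}\label{c:free}
Let $M=L(\mathbb F_n)$, where $2\le n<\infty$.
\begin{enumerate}
\item[(a)] There is a completely additive measure $\PP(M)\to S(\NN)$ which is neither bounded nor extendable.
\item[(b)] There is a map $\rho:M_{sa}\to\mathbb R$ which is linear on every abelian von Neumann subalgebra, and whose restriction to $\PP(M)$ is not extendable.
\end{enumerate}
\end{corollary}

\begin{proof}
By \cite[Corollary 1.2]{HKSY} there is an outer derivation $\delta:M\to S(\NN)$. Theorem~\ref{t:der} gives (a). Since $\mu_\delta$ is not extendable, there is a rational relation $\sum r_ap_a=0$ with $\sum r_a\mu_\delta(p_a)\ne0$. Choose a real linear functional $\Lambda$ on $S(\NN)_{sa}$ which does not vanish at the latter element, and put $\rho=\Lambda\circ q_\delta$.
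\end{proof}

Thus complete additivity, which yields linearity for scalar measures by \cite{Do,BW1}, does not even yield additivity for measures with values in measurable operators. Combining our two main results also gives the factor case of \cite[Theorem 1]{PV}.

\begin{corollary}[Popa--Vaes]\label{c:PV}
A derivation $\delta:M\to S(\NN)$ which is continuous from the norm topology to the measure topology is inner.
\end{corollary}

\begin{proof}
The set $\delta(\PP(M))$ is bounded in measure. Hence $\mu_\delta$ is bounded, and Theorem~\ref{t:der} applies.
\end{proof}

\begin{problem}
Is every scalar measure on the hyperfinite factor $\RR$ extendable? The proof of Theorem~\ref{t:Romega} does not apply, since a finite subset of $\RR$ can have trivial relative commutant.
\end{problem}

\begin{problem}
Does Theorem~\ref{t:bdd} hold for
\begin{enumerate}
\item[(a)] all von Neumann algebras without a finite type I summand?
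\item[(b)] the continuous Jordan algebras $H(M,\beta)$ considered in \cite{HKPR}?
\end{enumerate}
\end{problem}

\begin{problem}
Is every completely additive measure from a II$_1$ factor into the commutative algebra $L^0[0,1]$ bounded?
\end{problem}

\end{document}
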